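\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\W}{\mathsf W}
\newcommand{\X}{\mathsf X}
\newcommand{\Hm}{\mathsf H}
\newcommand{\ld}{\log\det}

\begin{document}

\title{Mutual Information of Ergodic Wireless Channels:\\
a Short Proof by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hachem, Hardy and Shamai expressed the mutual information of a stationary
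ergodic multipath and multiple antenna channel through the unique stationary
solution of a matrix recursion. Their proof uses resolvents of unbounded
block-Jacobi operators and a contraction in the Riemannian metric on positive
definite matrices. It is shown here that the whole theorem follows from one
Gaussian elimination in a finite matrix, together with Birkhoff's ergodic
theorem. The recursion is monotone, so it has a smallest and a largest solution.
The elimination shows that both compute the mutual information, and this forces
them to coincide. Only logarithmic moments are needed, and the existence of the
mutual information is proved along the way.
\end{abstract}

{\bf Keywords:} Ergodic wireless channels, Monotone stochastic recursions,
Random Riccati equation, Shannon's mutual information.

\section{Introduction}

A basic instance of the channels considered in this note is the multipath
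fading channel
\[
y_n=\sum_{\ell=0}^L c_{n,\ell}\,s_{n-\ell}+v_n ,
\]
whose taps $(c_{n,0},\ldots,c_{n,L})$ vary ergodically with the time $n$ and are
known to the receiver. Once the samples are grouped in blocks of length $L$,
each received block involves only two consecutive transmitted blocks. With
Gaussian inputs and noise, the mutual information per sample is then the growth
rate of the logarithm of a large block-tridiagonal determinant.

For a scalar two-tap channel with independent Rayleigh coefficients,
Narula~\cite{narula} computed this rate by observing that the Cholesky pivots
form a Markov chain. Levy \emph{et al.}~\cite{lssz} treated more general
independent fading by means of Harris chains, and an expression in terms of a
Lyapunov exponent was obtained in~\cite{lzs}. The general result is due to
Hachem, Hardy and Shamai~\cite[Theorem~1]{hhs}. It allows blocks of any size and
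rank, and any stationary ergodic fading.

Our purpose is to give an elementary proof of that theorem. The idea is that
the uniqueness of the stationary solution needs no stability analysis of its
own. Changing the initial condition of the recursion changes only one corner of
the block-tridiagonal matrix, so every solution yields the same growth rate.
Two ordered stationary solutions with the same growth rate are equal.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:pb} contains the model, the statement, and a comparison with
earlier arguments. The complete proof is in Section~\ref{sec:proof}.

\section{Problem description and statement of the result}
\label{sec:pb}

\subsection{The model}

Fix integers $N,K\geq1$ and a signal to noise ratio $\rho>0$. The channel is
\[
Y_n=\F_nS_{n-1}+\G_nS_n+V_n,\qquad n\in\ZZ,
\]
where $\F_n,\G_n\in\CC^{N\times K}$ are random and known to the receiver. The
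symbols $S_n\sim\mathcal{CN}(0,I_K)$ and the noise vectors
$V_n\sim\mathcal{CN}(0,\rho^{-1}I_N)$ are mutually independent, and independent
of the channel matrices.

We write $\|\cdot\|$ for the spectral norm, and $\cH_K^+$ and $\cH_K^{++}$ for
the sets of positive semidefinite and positive definite $K\times K$ matrices.
Inequalities between Hermitian matrices refer to the semidefinite order.

\subsection{General assumptions}

\begin{assumption}
\label{ass}
The sequence $(\F_n,\G_n)_{n\in\ZZ}$ is stationary and ergodic, and
\[
\EE\log\big(1+\|\F_0\|^2+\|\G_0\|^2\big)<\infty .
\]
\end{assumption}

This covers the second moment assumption of \cite[Theorem~1]{hhs}, as well as
the weaker one given in \cite[Remark~3]{hhs}.

\subsection{Mutual information and statement of the main result}

For $m\leq n$, put
\[
\Hm_{m,n}:=\begin{bmatrix}
\F_m&\G_m\\
&\ddots&\ddots\\
&&\F_n&\G_n
\end{bmatrix},
\qquad
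J_{m,n}:=\ld\big(I+\rho\,\Hm_{m,n}\Hm_{m,n}^*\big).
\]
The mutual information per component is
\begin{equation}
\label{defI}
\cI_\rho:=\lim_{n-m\to\infty}\frac{\EE J_{m,n}}{(n-m+1)N}.
\end{equation}
We do not assume that this limit exists.

\begin{theorem}[Hachem, Hardy and Shamai]
\label{th}
Under Assumption~\ref{ass}, the following statements hold.
\begin{itemize}
\item[(a)] There is an $\cH_K^{++}$-valued process $(\W_n)_{n\in\ZZ}$, jointly
stationary and ergodic with the channel, such that for all $n\in\ZZ$,
\begin{equation}
\label{rec}
\W_n=\Big(I+\rho\,\G_n^*\big(I+\rho\,\F_n\W_{n-1}\F_n^*\big)^{-1}\G_n\Big)^{-1}.
\end{equation}
Every $\cH_K^+$-valued solution of~\eqref{rec} indexed by $\ZZ$, stationary or
not, is a.s.\ equal to $(\W_n)$.
\item[(b)] The limit~\eqref{defI} exists, and
\begin{equation}
\label{formula}
\cI_\rho=\frac1N\Big(\EE\ld\big(I+\rho\,\F_0\W_{-1}\F_0^*\big)-\EE\ld\W_0\Big),
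\end{equation}
both expectations being finite. Moreover, $J_{m,n}/((n-m+1)N)\to\cI_\rho$ a.s.\
as $n-m\to\infty$ with $m\leq0\leq n$.
\item[(c)] Let $(\X_n)_{n\geq0}$ be generated by the recursion~\eqref{rec} from
an arbitrary $\X_{-1}\in\cH_K^+$. Then
\[
\cI_\rho=\lim_{n\to\infty}\frac1{nN}\sum_{\ell=0}^{n-1}
\Big(\ld\big(I+\rho\,\F_\ell\X_{\ell-1}\F_\ell^*\big)-\ld\X_\ell\Big)
\quad\text{a.s.}
\]
\end{itemize}
\end{theorem}

\begin{remark}
The last sentence of~(b) specifies the sense of the almost sure limit that
accompanies the definition of $\cI_\rho$ in~\cite{hhs}. The index $0$ may be
replaced by any other, but convergence over all windows $[m,n]$ at once can
fail. If $N=K=1$, $\F_n=0$, and the $\G_n$ are independent and uniform on
$\{0,1\}$, then $\cI_\rho>0$ while $J_{m,n}=0$ on arbitrarily long windows.
\end{remark}

\subsection{Connection to previous results}

In~\cite{hhs}, the existence of $\cI_\rho$ is taken from the theory of ergodic
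operators~\cite{pf}. The matrix $\W_n$ is defined as a corner of the resolvent
of a half-infinite, possibly unbounded, operator, and part~(b) uses strong
resolvent convergence. Uniqueness and part~(c) rest on an extension to
rectangular matrices of Bougerol's contraction estimates~\cite{bougerol}. None
of these tools is used below.

The ingredients that we do use have a history. Equation~\eqref{rec} is the
Riccati equation of a Kalman filter, and the factorization in Lemma~\ref{lem} is
the classical innovations, or Cholesky, factorization \cite{schweppe,narula}.
Two cases of it occur in~\cite{hhs}: the initial condition $I$ in the proof of
part~(b), and the stationary initial condition, together with a bound on the
boundary term, in the later study of the large dimensional regime. Our
observation is that such an estimate, proved first and for every initial
condition, gives the entire theorem.

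The construction of extremal solutions by backward iteration is that of
Loynes~\cite{loynes}. Extremal initial conditions are used in
\cite[Proposition~3]{lssz} to bound the high SNR offset. Monotonicity is also
applied to random Riccati equations in~\cite{ksm}, where uniqueness comes from a
limit set theorem for strongly sublinear systems. Our uniqueness argument is
instead in the spirit of the comparison of extremal Ising states through the
free energy~\cite{lml}, and of the relative entropy bounds for wrongly
initialized filters in~\cite{coc}. No result of these papers is needed in the
proof.

\section{Proof of Theorem~\ref{th}}
\label{sec:proof}

Replacing $(\F_n,\G_n)$ by $(\sqrt\rho\,\F_n,\sqrt\rho\,\G_n)$ preserves
Assumption~\ref{ass}, so we take $\rho=1$.

\subsection{Preparation}

For $X\in\cH_K^+$, set
\[
\psi_n(X):=\big(I+\G_n^*(I+\F_nX\F_n^*)^{-1}\G_n\big)^{-1},
\qquad
D_n(X):=I+\F_nX\F_n^*+\G_n\G_n^* .
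\]
The recursion reads $\W_n=\psi_n(\W_{n-1})$. The map $\psi_n$ is continuous,
satisfies $0<\psi_n(X)\leq I$, and is nondecreasing because each of the two
inversions reverses the order. For $A>0$, recall the identities
\[
(I+B^*A^{-1}B)^{-1}=I-B^*(A+BB^*)^{-1}B,
\qquad
\det(A+BB^*)=\det A\,\det(I+B^*A^{-1}B).
\]
With $A=I+\F_nX\F_n^*$ and $B=\G_n$, they give
\begin{align}
\psi_n(X)&=I-\G_n^*D_n(X)^{-1}\G_n, \label{wood}\\
\ld D_n(X)&=\ld(I+\F_nX\F_n^*)-\ld\psi_n(X). \label{split}
\end{align}

\begin{lemma}
\label{lem}
Let $m\leq n$ and $c\geq1$. If $0\leq X_{m-1}\leq cI$ and
$X_\ell=\psi_\ell(X_{\ell-1})$ for $m\leq\ell\leq n$, then
\[
\Big|J_{m,n}-\sum_{\ell=m}^n\ld D_\ell(X_{\ell-1})\Big|
\leq K\log\big(1+c\|\F_m\|^2\big).
\]
\end{lemma}

\begin{proof}
For $X\in\cH_K^+$, let $M_m(X):=I+\Hm_{m,n}\diag(X,I,\ldots,I)\Hm_{m,n}^*$, that
is,
\[
M_m(X)=\begin{bmatrix}
D_m(X)&\G_m\F_{m+1}^*\\
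\F_{m+1}\G_m^*&D_{m+1}(I)&\ddots\\
&\ddots&\ddots&\G_{n-1}\F_n^*\\
&&\F_n\G_{n-1}^*&D_n(I)
\end{bmatrix}.
\]
If $m<n$, eliminating the first block changes only the next diagonal block.
By~\eqref{wood}, this block becomes
\[
D_{m+1}(I)-\F_{m+1}\G_m^*D_m(X)^{-1}\G_m\F_{m+1}^*=D_{m+1}(\psi_m(X)).
\]
Hence $\det M_m(X)=\det D_m(X)\,\det M_{m+1}(\psi_m(X))$. Since
$M_n(X)=D_n(X)$, the sum in the statement equals $\ld M_m(X_{m-1})$. On the
other hand, $J_{m,n}=\ld M_m(I)$.

Now $M_m(X)=M_m(0)+BB^*$, where $B$ is the block column
$(\F_mX^{1/2},0,\ldots,0)$, and $M_m(0)\geq I$. For $0\leq X\leq cI$ we thus have
\[
\ld M_m(X)-\ld M_m(0)=\ld\big(I_K+B^*M_m(0)^{-1}B\big)
\in\big[0,\,K\log(1+c\|\F_m\|^2)\big].
\]
Apply this to $X=X_{m-1}$ and to $X=I$, and subtract.
\end{proof}

\subsection{Proof of Theorem~\ref{th}(a)}

\subsubsection{Existence}

Define
\[
\W_n^-:=\lim_{m\to-\infty}\psi_n\circ\cdots\circ\psi_m(0),
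\qquad
\W_n^+:=\lim_{m\to-\infty}\psi_n\circ\cdots\circ\psi_m(I).
\]
Since $\psi_{m-1}(0)\geq0$ and $\psi_{m-1}(I)\leq I$, the first sequence is
nondecreasing and the second is nonincreasing as $m$ decreases. Both stay
between $0$ and $I$, so the limits exist, and $\W_n^-\leq\W_n^+$. By continuity,
$\W_n^\pm=\psi_n(\W_{n-1}^\pm)$, and in particular $\W_n^\pm>0$. Each $\W_n^\pm$
is a measurable function, the same for all $n$, of the shifted sequence
$(\F_{n+k},\G_{n+k})_{k\leq0}$. Therefore $(\F_n,\G_n,\W_n^-,\W_n^+)_{n\in\ZZ}$
is stationary and ergodic.

\subsubsection{Uniqueness}

Let $(\W_n')_{n\in\ZZ}$ be any $\cH_K^+$-valued solution. Being a value of
$\psi_{m-1}$, the matrix $\W'_{m-1}$ lies between $0$ and $I$. Applying
$\psi_n\circ\cdots\circ\psi_m$ and letting $m\to-\infty$ gives
$\W_n^-\leq\W_n'\leq\W_n^+$. It remains to prove that $\W_n^-=\W_n^+$ a.s.

Put $\xi_n^\pm:=\ld D_n(\W_{n-1}^\pm)$ and $\beta_n:=K\log(1+\|\F_n\|^2)$. These
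sequences are stationary and ergodic. They are integrable by
Assumption~\ref{ass}, since
\[
0\leq\xi_n^-\leq\xi_n^+\leq N\log\big(1+\|\F_n\|^2+\|\G_n\|^2\big).
\]
For either sign, Lemma~\ref{lem} with $c=1$ gives
\begin{equation}
\label{key}
\Big|J_{m,n}-\sum_{\ell=m}^n\xi_\ell^\pm\Big|\leq\beta_m .
\end{equation}
Taking expectations and dividing by $n-m+1$, we find
\begin{equation}
\label{mean}
\EE\xi_0^-=\lim_{n-m\to\infty}\frac{\EE J_{m,n}}{n-m+1}=\EE\xi_0^+ .
\end{equation}
Thus $\xi_n^-\leq\xi_n^+$ have the same mean, and so are a.s.\ equal. Two
matrices $0<A\leq A'$ with the same determinant are equal, because the
eigenvalues of $A^{-1/2}A'A^{-1/2}$ are at least $1$ and have product $1$. Hence
$D_n(\W_{n-1}^-)=D_n(\W_{n-1}^+)$ a.s., and~\eqref{wood} yields $\W_n^-=\W_n^+$
a.s. From now on we drop the signs. \qed

\subsection{Proof of Theorem~\ref{th}(b)}

By~\eqref{mean}, the limit~\eqref{defI} exists and $N\cI_\rho=\EE\xi_0$.
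By~\eqref{split}, $\xi_0$ is the sum of $\ld(I+\F_0\W_{-1}\F_0^*)$ and
$-\ld\W_0$. Both terms are nonnegative, hence integrable, and~\eqref{formula}
follows.

Birkhoff's theorem, applied forward and backward in time, shows that
$\sum_{\ell=m}^n\xi_\ell/(n-m+1)\to\EE\xi_0$ a.s.\ as $n-m\to\infty$ with
$m\leq0\leq n$. Since $\EE\beta_0<\infty$, the Borel--Cantelli lemma gives
$\beta_m=o(|m|)$ a.s.\ as $m\to-\infty$. The almost sure statement now follows
from~\eqref{key}. \qed

\subsection{Proof of Theorem~\ref{th}(c)}

By~\eqref{split}, the sum in~(c) is $\sum_{\ell=0}^{n-1}\ld D_\ell(\X_{\ell-1})$.
By Lemma~\ref{lem} with $c=\max(1,\|\X_{-1}\|)$, it differs from $J_{0,n-1}$ by
at most $K\log(1+c\|\F_0\|^2)$, which does not depend on $n$. Finally,
$J_{0,n-1}/(nN)\to\cI_\rho$ a.s.\ by~(b). \qed

\section{Conclusion}

All three parts of the main theorem of~\cite{hhs} follow from the monotonicity
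of the recursion and the deterministic estimate of Lemma~\ref{lem}. The argument
makes no distinction between $N\geq K$ and $N<K$, and it treats singular initial
conditions like the others. The exceptional null set in~(c) does not depend on
$\X_{-1}$, which may therefore be any function of the channel. The contraction
method of~\cite{hhs} gives, beyond the theorem, an exponential rate at which the
initial condition is forgotten. We have not addressed this rate, nor the high
SNR and large dimensional results of that paper.

\end{document}
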